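\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\title[The Franchetta conjecture via hyperplane sections]{The generalized Franchetta conjecture via hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pavic, Shen and Yin that O'Grady's generalized Franchetta conjecture holds for $K3$ surfaces of genus $g \leq 10$ and $g = 12, 13, 16, 18, 20$. Starting from Mukai's models, one argument covers all these genera: a zero cycle coming from the universal surface is supported on every hyperplane section, and therefore on a rational curve.
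\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\noindent All varieties are complex. By a theorem of Beauville and Voisin \cite{BV}, the points lying on rational curves of a projective $K3$ surface $S$ all have the same class $c_S \in \CH_0(S)$, and every product of two divisor classes is a multiple of $c_S$.

For $g \geq 2$, write $\cF_g$ for the moduli stack of primitively polarized $K3$ surfaces $(S,H)$ with $H^2 = 2g-2$, and $X \to \cF_g$ for the universal surface. The stack $\cF_g$ is smooth and irreducible. When $g \geq 3$, we write $X^0 \to \cF_g^0$ for the part of this family where $(S,H)$ has no nontrivial automorphism. The following question was raised by O'Grady \cite[Section 5]{OG}.

\begin{question}[Generalized Franchetta conjecture]
Does every codimension $2$ class on the universal surface restrict to a multiple of $c_S$ on each fiber $S$?
\end{question}

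We give a new proof of the main theorem of \cite{PSY}.

\begin{thm}[Pavic--Shen--Yin]\label{Main}
Suppose that $2 \leq g \leq 10$ or $g \in \{12, 13, 16, 18, 20\}$. Then $\alpha|_S \in \QQ c_S$ for all $\alpha \in \CH^2(X)_\QQ$ and $(S,H) \in \cF_g$. If $g \geq 3$, then $\alpha|_S \in \ZZ c_S$ for all $\alpha \in \CH^2(X^0)$ and $(S,H) \in \cF_g^0$.
\end{thm}

In Section 1 we use Mukai's models to write $\alpha|_S$ in terms of $H^2$ and the second Chern classes of at most two stable sheaves. Since $\alpha|_S$ depends only on $(S,H)$, these sheaves may be chosen freely in their moduli spaces. In Section 2 we show that they can be chosen trivial away from any given smooth curve $C \in |H|$. Hence $\alpha|_S$ is supported on $C$, and in Section 3 we conclude by letting $C$ become rational.

Two earlier proofs are known to us. The original one \cite{PSY} makes the same reduction to Chern classes, and then splits into cases. Rigid bundles are handled either by a theorem of Voisin \cite{V2}, or by a Chern class computation in each genus together with the identity $c_2(T_S) = 24c_S$. For $g = 13, 16$ a second argument is needed, based on Mumford's theorem on zero cycles and on the action of a Fourier--Mukai transform on Chow groups. More recently, Lu \cite{Lu2} proved the conjecture whenever $X^0$ is rationally connected. His theorem also covers $g = 11$ and $14$ (treated before in \cite{Lu1, FL}), $g = 22$, and $g = 21$ (see \cite{Me2}). It rests on the cohomological form of the conjecture, which Bergeron and Li \cite{BL} obtained by automorphic methods, and on theorems of Bloch--Srinivas and Murre. Our argument gives no new genus, but it uses none of these tools. Besides Mukai's results on models and moduli of sheaves, which \cite{PSY} also requires, its geometric inputs are two classical existence theorems: for special divisors on a curve, and for a rational curve in $|H|$.

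Several ideas are borrowed. Lemma \ref{Ambient} is an affine version of the projective bundle argument of \cite{PSY}. The sheaves of Section 2 come from the Lazarsfeld--Mukai construction, and their stability is proved in the usual way; compare \cite{La}. Moving a second Chern class onto a curve of small geometric genus is an idea of O'Grady \cite{OG}, whose main theorem could be substituted for Section 2 and Step 2 of Section 3. He fixes the sheaf and looks for a curve, using Severi varieties. We fix the curve and build the sheaf, and do not use his theorem.

\section{Mukai models and the reduction to Chern classes}

\noindent This section states the results of Mukai that we need and proves two formal lemmas.

Let $S$ be a $K3$ surface with $\Pic(S) = \ZZ H$ and $H^2 = 2g-2$; a very general point of $\cF_g$ is of this kind. For $r, s \geq 1$, let $M_S(r,s)$ be the moduli space of slope stable torsion-free sheaves $E$ with Mukai vector $(r,H,s)$, that is, with
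\[
\operatorname{rk} E = r, \qquad c_1(E) = H, \qquad \chi(E) = r+s.
\]
This space is a point if $rs = g$. It is a smooth irreducible surface if $rs = g-1$, and it then carries a universal sheaf provided that $\gcd(r,s) = 1$. See \cite{Mu0}, or \cite[Theorems 6.1.6 and 6.1.8, Corollary 4.6.7]{HL}.

For each genus in Theorem \ref{Main}, the table below gives a smooth variety $G$ and a globally generated vector bundle $\cU$ on it. It also lists $k \leq 2$ globally generated bundles $\cE_j$ with first Chern class $H = c_1(\cO(1))$, each with a pair $(r_j,s_j)$. In the left half of the table, $k = 0$.
\[\arraycolsep=4pt
\begin{array}{lll|llll}
\toprule
g & G & \cU & g & G & \cU & \cE_j\ (r_j,s_j) \\
\midrule
2 & \mathbb{P}^\circ & \cO(6) & 6 & \mathrm{G}(2,5) & \cO(1)^{3} \oplus \cO(2) & \cR\ (2,3) \\
3 & \mathbb{P}^3 & \cO(4) & 8 & \mathrm{G}(2,6) & \cO(1)^{6} & \cR\ (2,4) \\
4 & \mathbb{P}^4 & \cO(2) \oplus \cO(3) & 12 & \mathrm{G}(3,7) & (\wedge^2\cR)^{3} \oplus \cO(1) & \cR\ (3,4) \\
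5 & \mathbb{P}^5 & \cO(2)^{3} & 13 & \mathrm{G}(3,7) & (\wedge^2\cR)^{2} \oplus \wedge^3\mathcal{Q} & \cR\ (3,4) \\
7 & \Sigma_7 & \cO(1)^{8} & 16 & \mathbb{T} & \mathcal{A}^{2} \oplus \mathcal{B}^{2} & \mathcal{A}\ (3,5),\ \mathcal{B}\ (2,8) \\
9 & \Sigma_9 & \cO(1)^{4} & 18 & \mathrm{OG}(3,9) & \mathcal{V}^{5} & \mathcal{V}\ (2,9) \\
10 & \Sigma_{10} & \cO(1)^{3} & 20 & \mathrm{G}(4,9) & (\wedge^2\cR)^{3} & \cR\ (4,5) \\
\bottomrule
\end{array}\]
Exponents on bundles denote direct sums, and the other symbols are as follows.
\begin{itemize}
\item $\mathbb{P}^\circ$ is the smooth locus of $\mathbb{P}(1,1,1,3)$, that is, the total space of $\cO_{\mathbb{P}^2}(3)$.
\item $\Sigma_7$, $\Sigma_9$, $\Sigma_{10}$ are the spinor tenfold, the Lagrangian Grassmannian $\mathrm{LG}(3,6)$, and the adjoint fivefold of type $G_2$.
\item $\cR$ is the dual of the tautological subbundle on a Grassmannian, and $\mathcal{Q}$ is the tautological quotient.
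\item $\mathcal{V}$ is the rank $2$ spinor bundle on the orthogonal Grassmannian $\mathrm{OG}(3,9)$.
\item $\mathbb{T}$ is the compactification of the space of twisted cubics from \cite{EPS}, with its tautological bundles $\mathcal{A}$, $\mathcal{B}$ and its universal map $\mathcal{A} \otimes \mathbb{C}^4 \to \mathcal{B}$.
\end{itemize}

In all cases
\begin{equation}\label{Span}
\CH^2(G)_\QQ \text{ is spanned by } H^2 \text{ and the } c_2(\cE_j).
\end{equation}
For $\mathbb{P}^\circ$ this is clear, and for $\mathbb{T}$ it is \cite[Proposition 2]{EPS}. The other varieties are homogeneous and the statement is classical. Those in the left half have a single Schubert class of codimension $2$, and on $\mathrm{OG}(3,9)$ the usual generator $c_2(\cR)$ equals $H^2 - 2c_2(\mathcal{V})$.

Put $W = H^0(G,\cU)$, and let $U \subset W$ be the open set of sections $w$ whose zero scheme $Y_w$ is a smooth projective surface.

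\begin{thm}[Mukai]\label{Mukai}
For $w \in U$, the pair $(Y_w,H)$ lies in $\cF_g$. Conversely, let $(S,H) \in \cF_g$ be very general, and let $(E_1,\dots,E_k)$ be a general point of
\[
M = \prod_{j=1}^k M_S(r_j,s_j).
\]
Then for some $w \in U$ there is an isomorphism $(S,H) \cong (Y_w,H)$ under which each $\cE_j$ restricts to $E_j$.
\end{thm}

References are given at the end of this section. Observe that $M$ is a point or a smooth irreducible surface, and that it always carries universal sheaves.

\begin{lem}\label{Ambient}
For every $\alpha \in \CH^2(X)_\QQ$ there is a class $\beta \in \CH^2(G)_\QQ$ such that $\alpha|_{Y_w} = \beta|_{Y_w}$ for all $w \in U$.
\end{lem}

\begin{proof}
As $\cU$ is globally generated, $Y = \{(w,x) \in W \times G : w(x) = 0\}$ is a vector bundle over $G$. The family $Y_U \to U$ is open in $Y$, so the pullback $\CH^2(G) \to \CH^2(Y_U)$ is surjective. Take for $\beta$ a preimage of the pullback of $\alpha$ under the classifying map $Y_U \to X$.
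\end{proof}

The next lemma is standard; see \cite[Section 1.1.2]{V1}. We recall its proof because we shall apply it to a family that is not proper.

\begin{lem}\label{Special}
Let $Z \to T$ be a smooth morphism of varieties, with $T$ smooth and irreducible. If $\gamma \in \CH^2(Z)_\QQ$ vanishes on a very general fiber, then it vanishes on every fiber.
\end{lem}

\begin{proof}
Joining a given point of $T$ to a very general one, we may assume that $T$ is a smooth curve. Descend the data to a countable field. A very general fiber is then obtained from the generic fiber by a field extension, and field extensions are injective on rational Chow groups. So $\gamma$ vanishes on the generic fiber, and is supported on finitely many closed fibers. The fibers are disjoint and have trivial normal bundles, so $\gamma$ restricts to zero on each of them.
\end{proof}

Here are the sources of Theorem \ref{Mukai}.
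\begin{enumerate}
\item[(i)] If $g \neq 13, 16$, then $M$ is a point. The models are classical for $g \leq 5$. They are constructed in \cite{Mu1} for $6 \leq g \leq 10$, in \cite[Theorem 10]{Mu3} for $g = 12$, and in \cite{Mu2} for $g = 18, 20$; see also \cite{BKM} for $g \leq 12$. When $k = 1$, the restriction of $\cE_1$ is a simple rigid bundle with the listed Mukai vector. A simple globally generated bundle of rank at least $2$ has no nonzero map to $\cO_S$, since such a map would split. The restriction is therefore stable by Lemma \ref{Stable} below, and is the unique point of $M$.

\item[(ii)] For $g = 13$ the statement is \cite[Theorem 2]{Mu3}.

\item[(iii)] For $g = 16$ it is \cite[Theorem 1.2, Propositions 1.3 and 2.2, Remark 7.3]{Mu4}; see also \cite[Section 5]{Ma}. That $E_1$ is general can also be seen by counting dimensions. The general surfaces $Y_w \subset \mathbb{T}$ correspond bijectively to the general points of a $\mathrm{G}(2,12)$-bundle over $\mathrm{G}(2,10)$, by the exact sequences in \cite[Section 2.1]{Ha}. So those isomorphic to $S$ depend on $36 - 19 = 17$ parameters. Given $(E_1,E_2)$, the embedding is determined by a map $E_1 \otimes \mathbb{C}^4 \to E_2$ up to scalars. This accounts for at most $15$ parameters, as $\dim \Hom(E_1,E_2) = 4$ by \cite[Lemma 3.2]{Me1}. Hence $E_1$ varies in two dimensions.
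\end{enumerate}

\section{Stable sheaves trivial away from a curve}

\noindent In this section $S$ is any $K3$ surface with $\Pic(S) = \ZZ H$, where $H$ is ample and $H^2 = 2g-2$. Mukai's models play no role here.

\begin{prop}\label{Trivial}
Let $C \in |H|$ be a smooth curve, and let $r, s \geq 1$ satisfy $rs \leq g$. Then some sheaf in $M_S(r,s)$ is trivial on $S \setminus C$.
\end{prop}

We first record a criterion for stability.

\begin{lem}\label{Stable}
Let $E$ be a coherent sheaf on $S$ of positive rank, with $c_1(E) = H$ and with no nonzero subsheaf of finite support. Suppose that $E$ is generically generated by global sections and that $\Hom(E,\cO_S) = 0$. Then $E$ is torsion-free and slope stable.
\end{lem}

\begin{proof}
Let $Q$ be a torsion-free quotient of $E$ of rank $q > 0$, and write $c_1(Q) = mH$. Choose $q$ sections of $E$ that generate $Q$ generically. The resulting map of vector bundles $\cO_S^q \to Q^{\vee\vee}$ has nonzero determinant, so $m \geq 0$. If $m = 0$, it is an isomorphism, which contradicts $\Hom(E,\cO_S) = 0$. Hence $m \geq 1$.

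Apply this to the quotient of $E$ by its torsion subsheaf. That subsheaf has first Chern class $(1-m)H$ with $1 - m \leq 0$, so it has finite support and is zero. Finally, for any $Q$ with $q < \operatorname{rk} E$ we have $m/q > 1/\operatorname{rk} E$, which is stability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Trivial}]
The curve $C$ has genus $g$, and $g - rs \geq 0$. By the existence theorem of Brill--Noether theory, due to Kempf and Kleiman--Laksov \cite[Chapter V, Theorem 1.1]{ACGH}, it carries a line bundle $L$ of degree $g-1+s-r$ with $h^0(L) \geq s$. Since $\chi(L) = s-r$, we have $h^1(L) \geq r$.

View $L$ as a sheaf on $S$. Serre duality gives $\Ext^1_S(L,\cO_S) \cong H^1(L)^\vee$, so we may choose $r$ linearly independent classes in this space. They define an extension
\[
0 \to \cO_S^r \to E \to L \to 0.
\]
The sheaf $E$ is trivial on $S \setminus C$. It has rank $r$, first Chern class $H$, and Euler characteristic $2r + (s-r) = r+s$.

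It remains to check the hypotheses of Lemma \ref{Stable}. The subsheaf $\cO_S^r$ generates $E$ generically, and neither $\cO_S^r$ nor $L$ has a nonzero subsheaf of finite support. In the exact sequence
\[
0 \to \Hom(E,\cO_S) \to \Hom(\cO_S^r,\cO_S) \to \Ext^1_S(L,\cO_S),
\]
the last map is injective because the chosen classes are independent. Therefore $\Hom(E,\cO_S) = 0$.
\end{proof}

\section{Zero cycles supported on every hyperplane section}

\noindent We now combine the two preceding sections.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\alpha \in \CH^2(X)_\QQ$. Fix a very general $(S,H) \in \cF_g$ and put $z = \alpha|_S \in \CH_0(S)_\QQ$.

\smallskip
\noindent\emph{Step 1: moving the sheaves.}
By \eqref{Span}, the class $\beta$ of Lemma \ref{Ambient} has the form $bH^2 + \sum_j a_j c_2(\cE_j)$ with $a_j, b \in \QQ$. Every isomorphism $(S,H) \cong (Y_w,H)$ identifies $z$ with $\alpha|_{Y_w} = \beta|_{Y_w}$. Theorem \ref{Mukai} thus gives
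\begin{equation}\label{Formula}
z = bH^2 + \sum_j a_j c_2(E_j)
\end{equation}
for a general point $(E_j)$ of $M$. Using the universal sheaves, we may regard the difference of the two sides as a class on $S \times M$. By Lemma \ref{Special}, the identity \eqref{Formula} holds at every point of $M$.

\smallskip
\noindent\emph{Step 2: moving the curve.}
Let $C \in |H|$ be smooth. Since $r_js_j \leq g$, Proposition \ref{Trivial} allows us to choose all the $E_j$ in \eqref{Formula} trivial on $S \setminus C$. The class $H$ also vanishes there, and so
\[
z|_{S \setminus C} = 0.
\]
A general member of $|H|$ is smooth. Hence this vanishing holds for every $C \in |H|$, by Lemma \ref{Special} applied to the pullback of $z$ to the family
\[
\{(C,x) \in |H| \times S : x \notin C\} \to |H|.
\]
By the theorem of Bogomolov and Mumford \cite[Appendix]{MM}, some $C_0 \in |H|$ has only rational components. The localization sequence shows that $z$ is supported on $C_0$. Therefore $z \in \QQ c_S$.

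\smallskip
\noindent\emph{Step 3: moving the surface.}
Let $d$ be the degree of $\alpha$ on the fibers. As $H^2 = (2g-2)c_S$, we have shown that $(2g-2)\alpha - dH^2$ vanishes on a very general fiber. The stack $\cF_g$ is covered by irreducible \'etale charts over which $H$ is given by a line bundle. Applying Lemma \ref{Special} on these charts, we obtain $\alpha|_S = d\,c_S$ in $\CH_0(S)_\QQ$ for every $(S,H) \in \cF_g$.

Finally, let $g \geq 3$ and $\alpha \in \CH^2(X^0)$. Taking closures extends $\alpha$ to $X$, so the integral class $\alpha|_S - d\,c_S$ is torsion. It is zero because $\CH_0(S)$ is torsion-free, by Ro\u{\i}tman's theorem \cite{Ro}.
\end{proof}

\end{document}
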